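\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\diverg}{div}

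\begin{document}

\title[Strong solutions to rate-independent systems]{A short proof of existence and regularity of strong solutions to rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rindler, Schwarzacher and S\"uli showed that rate-independent systems with an elliptic regularizer and a mildly nonconvex potential have H\"older continuous strong solutions with integrable second derivatives in space. We give a shorter proof of their theorem, including all of its quantitative estimates. The main difficulty is a bound for a semilinear elliptic system with coupled variable coefficients and a nonlinearity of arbitrary polynomial growth. We obtain it from two global test functions and one pointwise algebraic observation, which replace the local analysis of the original proof. The resulting $\Wrm^{2,2}$-bound is linear in the external force, whatever the growth exponent.
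\end{abstract}

\maketitle

\section{Introduction}

In models of dry friction, plasticity and damage, the energy lost along a path does not depend on how fast the path is traversed; see~\cite{MR15} for the general theory. A model equation for such processes is
\[
  \frac{\dot u}{\abs{\dot u}} - \Delta u + \DD W_0(u) = f,
  \qquad u \colon [0,T]\times\Omega \to \R^m .
\]
For uniformly convex energies, regularity in time goes back to Mielke and Theil~\cite{MT04}. Rindler, Schwarzacher and S\"uli~\cite[Theorem~1.3]{RSS17}, building on~\cite{RS16}, constructed strong solutions that are also regular in space. They allow a general time-dependent elliptic system $\Lcal_t$ in place of $\Delta$, and any polynomial growth of $W_0$. The sequel~\cite{RSV19} treats stronger nonconvexity and is written for the Laplacian.

The purpose of this note is to simplify the proof of~\cite[Theorem~1.3]{RSS17}. Its longest part is an estimate for the stationary system $-\Lcal_t v + \DD W_0(v) = g$, for which there is no maximum principle and in which the nonlinearity may be supercritical. In~\cite[Lemma~3.1]{RSS17} the three-dimensional case of that estimate takes localized difference quotients, rescaling, an absorption lemma of Giaquinta--Modica type, flattening of the boundary, Sobolev embeddings on slices, and a covering argument. Linear elliptic theory is applied afterwards. We keep the linear theory and need none of the other steps. There are three changes:
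\begin{itemize}
\item The stationary system is multiplied by $\diverg(\nabla v\,P^2)$ and by $\Delta v$, where $P$ is a Lipschitz extension of the tangential projection on $\partial\Omega$. This bounds $v$ in $\Wrm^{2,2}(\Omega)$, in two and three dimensions at once.
\item H\"older continuity of $u$ and of $\nabla u$ follows from one interpolation inequality, instead of two Campanato arguments.
\item The $\Wrm^{2,p}$- and H\"older estimates are needed only for the limit, and not for the approximations.
\end{itemize}

Several ideas are borrowed. The incremental scheme and the estimate of its increments are those of~\cite{MT04,RSS17}. Multiplying a monotone nonlinearity by $\Delta v$ is classical; see~\cite{KSZ20} for systems whose principal part is a constant matrix times the Laplacian. Pairing two different elliptic operators is the idea behind the acute-angle inequalities of Sobolevskii~\cite{Sob57} and Ladyzhenskaya, and treating tangential derivatives before normal ones is Nirenberg's strategy~\cite{Nir55}. Kalantarov and Zelik~\cite{KZ12} use localized multipliers in divergence form for a semilinear Stokes system, and point to the Leray--Schauder theorem to justify the resulting a-priori bound. Our contribution is the global argument of Lemma~\ref{lem:apriori}. The uniqueness and finite element results of~\cite{RSS17} are separate theorems, which require a further hypothesis on $W_0$, and are not discussed here.

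\subsection{Strong solutions}

We sum over repeated indices, with Greek indices in $\{1,\dots,m\}$ and Latin ones in $\{1,\dots,d\}$. The gradient $\nabla v$ is an $m\times d$ matrix and $\diverg$ acts on rows. Function spaces are taken over $\Omega$, their targets are omitted, and $\Lrm^a(\Lrm^p)$ abbreviates $\Lrm^a(0,T;\Lrm^p)$. Put
\[
  V := \Wrm^{1,2}_0(\Omega;\R^m), \qquad \norm{v}_V := \norm{\nabla v}_{\Lrm^2},
  \qquad X := V\cap \Lrm^q ,
\]
with $q$ as in (A3) below. Duality pairings, which extend the $\Lrm^2$-product, are written $\dpr{\cdot,\cdot}$. The problem is
\begin{equation}\label{eq:PDE}
  \partial\Rcal_1(\dot u) - \Lcal_t u + \DD W_0(u) \ni f \quad\text{in } (0,T]\times\Omega,
  \qquad u|_{\partial\Omega}=0, \qquad u(0)=u_0 .
\end{equation}
Following~\cite{RSS17}, a \emph{strong solution} is a map $u\in\Lrm^\infty(0,T;V\cap\Lrm^\infty)$ with $\dot u\in\Lrm^1(0,T;V)$ and $u(0)=u_0$ for which the driving force
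\begin{equation}\label{eq:z}
  z(t) := \Lcal_t u(t) - \DD W_0(u(t)) + f(t)
\end{equation}
belongs to $\Lrm^\infty(\Lrm^2)$ and satisfies, at almost every $t$,
\begin{equation}\label{eq:VI}
  \Rcal_1(\dot u(t)) + \dpr{z(t),\xi-\dot u(t)} \le \Rcal_1(\xi)
  \qquad\text{for all } \xi\in V .
\end{equation}

\subsection{Assumptions}

We work under the hypotheses of~\cite{RSS17}.

\begin{enumerate}[({A}1)]
\item The set $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded and open, and $\partial\Omega$ is of class $\Crm^{1,1}$.

\item We have $\Rcal_1(v)=\int_\Omega R_1(v)\dd x$, where $R_1\colon\R^m\to\R$ is convex and positively $1$-homogeneous. In particular $R_1$ is subadditive, and $\abs{R_1(y)}\le\Lambda\abs{y}$ for some $\Lambda>0$.

\item For some $q\in(1,\infty)$ and $C,\mu>0$, the potential $W_0\in\Crm^1(\R^m;[0,\infty))$ obeys
\begin{gather}
  C^{-1}(\abs{y}^q-1)\le W_0(y)\le C(\abs{y}^q+1), \qquad
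  \abs{\DD W_0(y)}\le C(1+\abs{y}^{q-1}), \label{eq:growth}\\
  (\DD W_0(y)-\DD W_0(y'))\cdot(y-y') \ge -\mu\abs{y-y'}^2 \label{eq:Wmon}
\end{gather}
for all $y,y'\in\R^m$. Moreover $\lambda:=\kappa-\mu C_P^2>0$, where $\kappa$ is given by (A4) and $C_P$ is the best constant in the Poincar\'e inequality $\norm{v}_{\Lrm^2}\le C_P\norm{\nabla v}_{\Lrm^2}$ on $V$.

\item The regularizer is $[\Lcal_t v]^\beta=\partial_j\bigl(A^{\alpha\beta}_{ij}(t,x)\,\partial_i v^\alpha\bigr)$. The tensor $\Abb=(A^{\alpha\beta}_{ij})$ is Lipschitz on $[0,T]\times\overline\Omega$ and, for some $\kappa>0$,
\begin{equation}\label{eq:ell}
  A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}, \qquad
  A^{\alpha\beta}_{ij}\,\xi^\alpha_i\xi^\beta_j\ge\kappa\abs{\xi}^2
  \quad\text{for all } \xi\in\R^{m\times d}.
\end{equation}

\item The force $f$ lies in $\Wrm^{1,a}(0,T;\Lrm^p)$, where $a\in(1,\infty]$ and $p\in[2,\infty]$.

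\item The initial value $u_0\in X$ minimizes $v\mapsto\Ecal(0,v)+\Rcal_1(v-u_0)$ over $X$, where
\[
  \Ecal(t,v):=\int_\Omega \tfrac12 A^{\alpha\beta}_{ij}(t,x)\,\partial_iv^\alpha\,\partial_jv^\beta
  + W_0(v) - f(t)\cdot v \dd x .
\]
\end{enumerate}

\subsection{Main result}

Constants $C$ may depend on $\Omega,T,m,a,p$ and on the constants in (A2)--(A4), but not on $f$, $u_0$ or the time step.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A6)}. Then~\eqref{eq:PDE} has a strong solution $u$ with the following properties.
\begin{enumerate}[(i)]
\item If $p<\infty$, then
$\norm{\nabla^2u}_{\Lrm^\infty(\Lrm^p)}\le C\bigl(1+\norm{f}_{\Lrm^\infty(\Lrm^p)}+\norm{f}_{\Lrm^\infty(\Lrm^2)}^{q-1}\bigr)$.
\item $\norm{\nabla\dot u}_{\Lrm^a(\Lrm^2)}\le C\bigl(1+\norm{f}_{\Wrm^{1,a}(\Lrm^2)}\bigr)$.
\item For some $\gamma\in(0,1)$ we have $u\in\Crm^{0,\gamma}([0,T]\times\overline\Omega)$ and
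\[
  [u]_{\Crm^{0,\gamma}}\le C\bigl(\norm{u}_{\Lrm^\infty(\Wrm^{2,p})}+\norm{\dot u}_{\Lrm^a(\Wrm^{1,2})}\bigr).
\]
\item If $p>d$, then for some $\zeta\in(0,1)$ we have $\nabla u\in\Crm^{0,\zeta}([0,T]\times\overline\Omega)$ and
\[
  [\nabla u]_{\Crm^{0,\zeta}}\le C\bigl(\norm{\nabla u}_{\Lrm^\infty(\Wrm^{1,p})}+\norm{\nabla\dot u}_{\Lrm^a(\Lrm^2)}\bigr).
\]
\end{enumerate}
In addition,
\begin{equation}\label{eq:linearbound}
  \norm{u}_{\Lrm^\infty(\Wrm^{2,2})}\le C\bigl(1+\norm{f}_{\Lrm^\infty(\Lrm^2)}\bigr).
\end{equation}
\end{theorem}

Existence together with (i)--(iv) is~\cite[Theorem~1.3]{RSS17}, and~\eqref{eq:linearbound} removes the power $q-1$ when $p=2$. The list of assumptions in~\cite{RSS17} admits $p=\infty$, although the problem is posed there, and (i) is proved, for finite $p$. Example~\ref{ex:infty} shows that (i) is false for $p=\infty$, so this restriction cannot be dropped.

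Besides basic functional analysis and the standard properties of Sobolev spaces, we use two classical results.

\smallskip
\noindent\emph{Linear regularity} (\cite{ADN64}, \cite[Chapter~6]{Mor66}; see also~\cite[Chapter~7]{GM12}). Assume (A1) and (A4), and let $s\in[2,\infty)$ and $g\in\Lrm^s$. Then the unique weak solution $v\in V$ of $-\Lcal_tv=g$ lies in $\Wrm^{2,s}$, and
\begin{equation}\label{eq:linear}
  \norm{v}_{\Wrm^{2,s}}\le C\norm{g}_{\Lrm^s},
\end{equation}
where $C$ depends only on $\Omega,m,s,\kappa$ and $\norm{\Abb}_{\Crm^{0,1}}$. The same result is quoted in~\cite{RSS17}.

\smallskip
\noindent\emph{Schaefer's fixed point theorem} (\cite[Theorem~11.3]{GT01}). Let $S$ be a continuous map of a Banach space into itself that takes bounded sets to relatively compact sets. If the solutions of $w=\theta S(w)$ are bounded uniformly in $\theta\in[0,1]$, then $S$ has a fixed point.

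\section{Formal a-priori estimates}

This section is for orientation only; the proof in Section~\ref{sc:proof} does not rely on it.

\subsection{Estimates in space}

Since $\partial R_1$ is bounded, at each time the solution satisfies a system $-\Lcal_tv+F(v)=g$ with $F=\DD W_0-\DD W_0(0)$ and with $g$ under control in $\Lrm^2$. Suppose that $F$ is monotone. Then $\int F(v)\cdot\Delta v\dd x\le0$, which settles the case $\Lcal_t=\Delta$. For a general system, however, there is no evident lower bound for $\int\Lcal_tv\cdot\Delta v\dd x$.

On a half-space the remedy is to multiply first by the tangential Laplacian. The nonlinear term again has a sign, integration by parts leaves no boundary terms, and all second derivatives except $\partial_d^2v$ are controlled. Up to terms containing those derivatives, $\Lcal_tv\cdot\Delta v$ equals $A^{\alpha\beta}_{dd}\,\partial_d^2v^\alpha\,\partial_d^2v^\beta$ (no sum over $d$), which is at least $\kappa\abs{\partial_d^2v}^2$. Lemma~\ref{lem:apriori} carries out these two steps on all of $\Omega$ without changing coordinates.

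\subsection{The endpoint \texorpdfstring{$p=\infty$}{p = infinity}}

\begin{example}\label{ex:infty}
Let $\Omega$ be the unit ball, $m=1$, $\Lcal_t=\Delta$, $W_0(y)=y^2$, $R_1(y)=\abs{y}$, and $u_0(x)=x_1x_2\log\abs{x}$. Since $\Delta u_0=(d+2)x_1x_2/\abs{x}^2$, the time-independent force $f:=-\Delta u_0+2u_0$ is bounded. The function $u_0\in V$ minimizes $\Ecal(0,\cdot)$, so (A1)--(A6) hold with $p=\infty$. For any strong solution, $u(t)\to u_0$ in $V$ as $t\to0$. Hence $\nabla^2u\in\Lrm^\infty(\Lrm^\infty)$ would force $\nabla^2u_0\in\Lrm^\infty$, whereas $\partial_1\partial_2u_0=\log\abs{x}+O(1)$.
\end{example}

\section{Existence and regularity of solutions}\label{sc:proof}

\subsection{Time discretization}

For $v\in X$ set $\Mcal_t(v):=-\Lcal_tv+\DD W_0(v)\in X'$. By~\eqref{eq:Wmon}, \eqref{eq:ell} and the Poincar\'e inequality,
\begin{equation}\label{eq:mon}
  \dpr{\Mcal_t(v)-\Mcal_t(w),v-w}\ge\lambda\norm{v-w}_V^2
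  \qquad\text{for all } v,w\in X .
\end{equation}
By~\eqref{eq:growth}, dominated convergence and the symmetry of $\Abb$, the functional $\Ecal(t,\cdot)$ is continuous on $X$ and has G\^ateaux derivative $\Mcal_t(\cdot)-f(t)$. It is therefore convex.

Fix $N\in\N$, and put $\tau:=T/N$ and $t_k:=k\tau$; time indices are never summed. For $k=1,\dots,N$ let $u_k$ minimize
\[
  \Fcal_k(v):=\Ecal(t_k,v)+\Rcal_1(v-u_{k-1})
\]
over the reflexive space $X$. A minimizer exists because $\Fcal_k$ is convex and continuous, and is coercive by~\eqref{eq:growth} and~\eqref{eq:ell}. With $u_{-1}:=u_0$, assumption (A6) says that $u_0$ minimizes $\Fcal_0$. For $k=0,\dots,N$ define
\[
  \delta_k:=u_k-u_{k-1}, \qquad z_k:=f(t_k)-\Mcal_{t_k}(u_k).
\]
Compare $u_k$ with $u_k+\eps\xi$ and with $u_k-\eps\delta_k$, where $0<\eps<1$. The dissipation term changes by at most $\eps\Rcal_1(\xi)$ in the first case, and by exactly $-\eps\Rcal_1(\delta_k)$ in the second. Dividing by $\eps$ and letting $\eps\downarrow0$ gives $\dpr{z_k,\xi}\le\Rcal_1(\xi)$ and $\dpr{z_k,\delta_k}\ge\Rcal_1(\delta_k)$. Thus
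\begin{equation}\label{eq:EL}
  \dpr{z_k,\xi}\le\Rcal_1(\xi)\quad\text{for all }\xi\in X,
  \qquad \dpr{z_k,\delta_k}=\Rcal_1(\delta_k).
\end{equation}

\subsection{A-priori estimates in space}\label{ssc:space}

Applied to $\pm\xi$, \eqref{eq:EL} gives $\abs{\dpr{z_k,\xi}}\le\Lambda\norm{\xi}_{\Lrm^1}$. Hence $z_k$ is represented by a function with $\norm{z_k}_{\Lrm^\infty}\le\Lambda$. Lemma~\ref{lem:reg} below, with $g=f(t_k)-z_k$, then yields
\begin{equation}\label{eq:space}
  \norm{u_k}_{\Wrm^{2,2}}\le C\bigl(1+\norm{f}_{\Lrm^\infty(\Lrm^2)}\bigr)=:\rho,
  \qquad k=0,\dots,N .
\end{equation}
We first prove the elliptic estimate for maps already known to lie in $\Wrm^{2,2}$. Recall that $\Wrm^{2,2}$ embeds compactly into $\Crm(\overline\Omega)$, because $d\le3$.

\begin{lemma}\label{lem:apriori}
Let $F\colon\R^m\to\R^m$ be continuous, with $F(0)=0$ and
$(F(y)-F(y'))\cdot(y-y')\ge-\mu\abs{y-y'}^2$ for all $y,y'$. Then
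\[
  \norm{v}_{\Wrm^{2,2}}\le C\norm{-\Lcal_tv+F(v)}_{\Lrm^2}
  \qquad\text{for all } v\in V\cap\Wrm^{2,2} \text{ and } t\in[0,T],
\]
where $C$ does not depend on $F$ or $t$.
\end{lemma}

\begin{proof}
We may take $F$ smooth. Indeed, if $F_\eps$ are mollifications of $F$, then $F_\eps-F_\eps(0)$ satisfy the same hypotheses and converge to $F$ uniformly on the bounded range of $v$. For smooth $F$ we have $\eta\cdot\DD F(y)\eta\ge-\mu\abs{\eta}^2$ for all $y,\eta\in\R^m$, and $F(v)\in V$ by the chain rule. Write
\[
  g:=-\Lcal_tv+F(v),\qquad G:=\norm{g}_{\Lrm^2},\qquad
  K:=\norm{v}_{\Wrm^{2,2}},\qquad H^\alpha_{ij}:=\partial_i\partial_jv^\alpha .
\]
Multiplication by $v$ gives $\lambda\norm{\nabla v}_{\Lrm^2}\le C_PG$. Consequently
\begin{equation}\label{eq:lower}
  \int_\Omega\abs{\nabla v}\,\bigl(\abs{\nabla v}+\abs{H}\bigr)\dd x\le CGK ,
\end{equation}
which will account for every term in which a derivative falls on a coefficient.

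By (A1) the outer unit normal is Lipschitz on $\partial\Omega$. Let $n\colon\overline\Omega\to\R^d$ be any Lipschitz extension of it, not necessarily of unit length, and set
\[
  P:=I-n\otimes n, \qquad (HP)^\alpha_{ij}:=H^\alpha_{il}P_{lj}.
\]
For the two symmetric matrix fields $Q=P$ and $Q=I$ we estimate
\[
  J(Q):=\int_\Omega\Lcal_tv\cdot\diverg(\nabla v\,Q^2)\dd x
\]
from above and from below.

\smallskip
\emph{Step 1: the upper bound.} Insert $\Lcal_tv=F(v)-g$ and integrate by parts in the first term. As $F(v)\in V$, no boundary term appears, and
\begin{equation}\label{eq:upper}
\begin{aligned}
  J(Q)&=-\int_\Omega\bigl(\DD F(v)\,\nabla v\,Q\bigr):(\nabla v\,Q)\dd x
        -\int_\Omega g\cdot\diverg(\nabla v\,Q^2)\dd x\\
      &\le\mu\norm{\nabla v\,Q}_{\Lrm^2}^2+CGK\le CGK .
\end{aligned}
\end{equation}

\emph{Step 2: the lower bound for $Q=P$.} Since $v\in V\cap\Wrm^{2,2}$, its tangential gradient $\nabla v\,P$ has zero trace. Hence $\nabla v\,P^2\in\Wrm^{1,2}_0$. For $\varphi\in\Wrm^{1,2}$ and $\psi\in\Wrm^{1,2}_0$ one has $\int_\Omega\partial_j\varphi\,\partial_l\psi\dd x=\int_\Omega\partial_l\varphi\,\partial_j\psi\dd x$, by approximating $\psi$ with test functions. This identity, followed by~\eqref{eq:lower} and~\eqref{eq:ell}, gives
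\begin{align*}
  J(P)&=\int_\Omega\partial_l\bigl(A^{\alpha\beta}_{ij}\,\partial_iv^\alpha\bigr)\,
        \partial_j\bigl(\partial_sv^\beta\,P_{sr}P_{rl}\bigr)\dd x\\
      &\ge\int_\Omega A^{\alpha\beta}_{ij}\,(HP)^\alpha_{ir}\,(HP)^\beta_{jr}\dd x-CGK
       \ge\kappa\norm{HP}_{\Lrm^2}^2-CGK .
\end{align*}
In view of~\eqref{eq:upper},
\begin{equation}\label{eq:tangential}
  \norm{HP}_{\Lrm^2}\le C\sqrt{GK}.
\end{equation}

\emph{Step 3: the lower bound for $Q=I$.} At a fixed point of $\Omega$ consider the quadratic form
\[
  B(Y):=A^{\alpha\beta}_{ij}\bigl(Y^\alpha_{ij}Y^\beta_{ll}-Y^\alpha_{il}Y^\beta_{lj}\bigr),
  \qquad Y\in\R^{m\times d\times d}.
\]
It vanishes whenever $Y^\alpha_{ij}=y^\alpha_in_j$, because both products in the bracket then equal $y^\alpha_in_j\,y^\beta_ln_l$. The array $H-HP$ has this form, with $y^\alpha_i=H^\alpha_{il}n_l$. Therefore
\[
  \abs{B(H)}=\abs{B(H)-B(H-HP)}\le C\abs{H}\,\abs{HP}.
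\]
Since $H^\beta_{lj}=H^\beta_{jl}$, it follows that almost everywhere
\begin{align*}
  \Lcal_tv\cdot\Delta v
  &=A^{\alpha\beta}_{ij}H^\alpha_{il}H^\beta_{jl}+B(H)
    +(\partial_jA^{\alpha\beta}_{ij})\,\partial_iv^\alpha\,\Delta v^\beta\\
  &\ge\kappa\abs{H}^2-C\abs{H}\,\abs{HP}-C\abs{H}\,\abs{\nabla v}.
\end{align*}
The integral of the left-hand side is $J(I)$. So~\eqref{eq:lower}--\eqref{eq:tangential} and the Poincar\'e inequality give
\[
  K^2\le C\bigl(\norm{H}_{\Lrm^2}^2+\norm{\nabla v}_{\Lrm^2}^2\bigr)\le CGK+CK\sqrt{GK}.
\]
By Young's inequality, $K\le CG$.
\end{proof}

\begin{lemma}\label{lem:reg}
If $v\in X$ satisfies $\Mcal_t(v)=g$ in $X'$ with $g\in\Lrm^2$, then $v\in\Wrm^{2,2}$ and $\norm{v}_{\Wrm^{2,2}}\le C(1+\norm{g}_{\Lrm^2})$.
\end{lemma}

\begin{proof}
For $w\in\Crm(\overline\Omega)$ let $S(w)\in V$ solve $-\Lcal_tS(w)=g-\DD W_0(w)$. By~\eqref{eq:linear} with $s=2$, the map $S\colon\Crm(\overline\Omega)\to\Wrm^{2,2}$ is continuous and is bounded on bounded sets. It is thus compact as a map into $\Crm(\overline\Omega)$. If $w=\theta S(w)$ with $\theta\in[0,1]$, then $w\in V\cap\Wrm^{2,2}$, and Lemma~\ref{lem:apriori} with $F:=\theta(\DD W_0-\DD W_0(0))$ gives
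\[
  \norm{w}_{\Wrm^{2,2}}\le C\theta\norm{g-\DD W_0(0)}_{\Lrm^2}\le C(1+\norm{g}_{\Lrm^2}).
\]
By Schaefer's theorem $S$ has a fixed point $w$, and it obeys this bound. It lies in $X$ and solves $\Mcal_t(w)=g$, so $v=w$ by~\eqref{eq:mon}.
\end{proof}

\subsection{Estimates for the time derivatives}

Let $1\le k\le N$. By~\eqref{eq:EL} we have $\dpr{z_{k-1},\delta_k}\le\Rcal_1(\delta_k)=\dpr{z_k,\delta_k}$. Combining this with~\eqref{eq:mon},
\begin{align*}
  \lambda\norm{\delta_k}_V^2
  &\le\dpr{\Mcal_{t_k}(u_k)-\Mcal_{t_k}(u_{k-1})+z_k-z_{k-1},\delta_k}\\
  &=\dpr{f(t_k)-f(t_{k-1})+(\Lcal_{t_k}-\Lcal_{t_{k-1}})u_{k-1},\delta_k}.
\end{align*}
As $\Abb$ is Lipschitz in time, \eqref{eq:space} now gives
\[
  \norm{\delta_k}_V\le C\int_{t_{k-1}}^{t_k}\bigl(\norm{\dot f(t)}_{\Lrm^2}+\rho\bigr)\dd t .
\]
Let $u^N$ be the piecewise affine interpolant with $u^N(t_k)=u_k$, so that $\dot u^N=\delta_k/\tau$ on $(t_{k-1},t_k)$. Averaging over these intervals does not increase the $\Lrm^a$-norm, also for $a=\infty$. Since $\norm{f}_{\Lrm^\infty(\Lrm^2)}\le C\norm{f}_{\Wrm^{1,a}(\Lrm^2)}$, we obtain
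\begin{equation}\label{eq:time}
  \norm{\dot u^N}_{\Lrm^a(0,T;V)}\le C\bigl(1+\norm{f}_{\Wrm^{1,a}(\Lrm^2)}\bigr).
\end{equation}

\subsection{H\"older continuity}

The following standard interpolation will be applied to both $u$ and $\nabla u$.

\begin{lemma}\label{lem:holder}
For $r\in(d,\infty)$ put $\sigma:=1-d/r$, $\theta:=\sigma/(\sigma+d/2)$ and $\gamma:=\theta(1-1/a)$. If
\[
  K:=\norm{w}_{\Lrm^\infty(\Wrm^{1,r})}+\norm{\dot w}_{\Lrm^a(\Lrm^2)}<\infty,
\]
then $w\in\Crm^{0,\gamma}([0,T]\times\overline\Omega)$ and $[w]_{\Crm^{0,\gamma}}\le CK$.
\end{lemma}

\begin{proof}
The $\Lrm^2$-continuous representative of $w$ satisfies $\norm{w(t)-w(s)}_{\Lrm^2}\le K\abs{t-s}^{1-1/a}$ and, by weak compactness, $\norm{w(t)}_{\Wrm^{1,r}}\le K$ for every $t$. Morrey's inequality gives $[w(t)]_{\Crm^{0,\sigma}(\overline\Omega)}\le CK$. The Gagliardo--Nirenberg inequality
$\norm{\varphi}_{\Lrm^\infty}\le C\norm{\varphi}_{\Wrm^{1,r}}^{1-\theta}\norm{\varphi}_{\Lrm^2}^{\theta}$
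(see~\cite{Nir59}) gives $\norm{w(t)-w(s)}_{\Lrm^\infty}\le CK\abs{t-s}^\gamma$. As $0<\gamma<\sigma$ and $\Omega$ is bounded, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Compactness.} By~\eqref{eq:space}, every $u^N$ takes its values in the convex set
\[
  U:=\bigl\{v\in V\cap\Wrm^{2,2}:\norm{v}_{\Wrm^{2,2}}\le\rho\bigr\}.
\]
This set is compact in $V\cap\Crm(\overline\Omega)$; in particular, on $U$ convergence in $V$ implies uniform convergence. By~\eqref{eq:time} and $a>1$, the maps $u^N\colon[0,T]\to V$ are equicontinuous. The Arzel\`a--Ascoli theorem and weak compactness give a subsequence with
\[
  u^N\to u\quad\text{in }\Crm([0,T];V),\qquad
  \dot u^N\rightharpoonup\dot u\quad\text{in }\Lrm^{\min\{a,2\}}(0,T;V).
\]
The limit satisfies $u(0)=u_0$ and takes values in $U$. Hence $u\in\Crm([0,T];V\cap\Crm(\overline\Omega))$ and~\eqref{eq:linearbound} holds. The bound~\eqref{eq:time} passes to the weak limit, which proves~(ii).

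\smallskip
\emph{The inclusion.} Define $z$ by~\eqref{eq:z}, and let $z^N:=z_k$ on $(t_{k-1},t_k]$. The map $(t,v)\mapsto f(t)-\Mcal_t(v)$ from the compact set $[0,T]\times U$ to $V'$ is continuous, hence uniformly continuous. So $z^N\to z$ in $V'$, uniformly on $(0,T]$. The inequality in~\eqref{eq:EL} and the density of $X$ in $V$ give
\begin{equation}\label{eq:stable}
  \dpr{z(t),\xi}\le\Rcal_1(\xi)\qquad\text{for all }\xi\in V\text{ and }t\in(0,T].
\end{equation}
As in Section~\ref{ssc:space}, this implies $\norm{z(t)}_{\Lrm^\infty}\le\Lambda$. Next, convex continuous functionals are weakly lower semicontinuous, so the equality in~\eqref{eq:EL} yields
\[
  \int_0^T\Rcal_1(\dot u)\dd t
  \le\liminf_{N\to\infty}\int_0^T\Rcal_1(\dot u^N)\dd t
  =\lim_{N\to\infty}\int_0^T\dpr{z^N,\dot u^N}\dd t
  =\int_0^T\dpr{z,\dot u}\dd t .
\]
By~\eqref{eq:stable} the function $\Rcal_1(\dot u)-\dpr{z,\dot u}$ is nonnegative, so it vanishes almost everywhere. Adding this identity to~\eqref{eq:stable} gives~\eqref{eq:VI}. Thus $u$ is a strong solution.

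\smallskip
\emph{Regularity.} Let $p<\infty$. For each $t\in(0,T]$,
\[
  -\Lcal_tu(t)=f(t)-z(t)-\DD W_0(u(t)),
\]
where $\norm{z(t)}_{\Lrm^\infty}\le\Lambda$ and $\norm{u(t)}_{\Lrm^\infty}\le C\rho$. Therefore~\eqref{eq:linear} and~\eqref{eq:growth} give
\[
  \norm{u(t)}_{\Wrm^{2,p}}\le C\bigl(1+\norm{f(t)}_{\Lrm^p}+\rho^{q-1}\bigr),
\]
which is~(i). (As maps into $\Wrm^{2,p}$ and $\Lrm^2$ respectively, $u$ and $z$ are bounded and weakly continuous, hence measurable.) Since $\Wrm^{2,p}\subset\Wrm^{2,2}\subset\Wrm^{1,6}$, Lemma~\ref{lem:holder} with $w=u$ and $r=6$ proves~(iii). If $p>d$, the same lemma with $w=\nabla u$ and $r=p$ proves~(iv). Finally, for $p=\infty$ the assertions (iii) and (iv) follow from the case $p=6$, because $\Omega$ is bounded. \qed

\begin{thebibliography}{99}

\bibitem{ADN64}
S.~Agmon, A.~Douglis, and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

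\bibitem{GM12}
M.~Giaquinta and L.~Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, second ed., Edizioni della Normale, Pisa, 2012.

\bibitem{GT01}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{KZ12}
V.~K. Kalantarov and S.~Zelik, \emph{Smooth attractors for the Brinkman--Forchheimer equations with fast growing nonlinearities}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2037--2054; arXiv:1101.4070.

\bibitem{KSZ20}
A.~Kostianko, C.~Sun, and S.~Zelik, \emph{Reaction-diffusion systems with supercritical nonlinearities revisited}, arXiv:2006.05246.

\bibitem{MR15}
A.~Mielke and T.~Roub\'{\i}\v{c}ek, \emph{Rate-independent systems. Theory and application}, Springer, New York, 2015.

\bibitem{MT04}
A.~Mielke and F.~Theil, \emph{On rate-independent hysteresis models}, NoDEA Nonlinear Differential Equations Appl. \textbf{11} (2004), 151--189.

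\bibitem{Mor66}
C.~B. Morrey, Jr., \emph{Multiple integrals in the calculus of variations}, Springer, New York, 1966.

\bibitem{Nir55}
L.~Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem{Nir59}
L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{RS16}
F.~Rindler and S.~Schwarzacher, \emph{Existence and regularity for a class of rate-independent systems}, arXiv:1602.08701.

\bibitem{RSS17}
F.~Rindler, S.~Schwarzacher, and E.~S\"uli, \emph{Regularity and approximation of strong solutions to rate-independent systems}, Math. Models Methods Appl. Sci. \textbf{27} (2017), 2511--2556. Statements are numbered as in arXiv:1702.01427.

\bibitem{RSV19}
F.~Rindler, S.~Schwarzacher, and J.~J.~L. Vel\'azquez, \emph{Two-speed solutions to non-convex rate-independent systems}, arXiv:1907.05035.

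\bibitem{Sob57}
P.~E. Sobolevskii, \emph{On equations with operators forming an acute angle}, Dokl. Akad. Nauk SSSR \textbf{116} (1957), 754--757.

\end{thebibliography}

\end{document}
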